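# Three periodic shadows force a plane: a short proof of the Bédaride–Fernique theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédaride and Fernique characterized when the subperiods of a codimension two rhombus tiling enforce planarity. We give an elementary, self-contained proof. The order in which one ribbon of the tiling crosses three others is transitive. Three subperiods turn this into the disjointness of two sumsets in $\mathbb Z^2$, and that disjointness forces half-planes. For the converse, we fold the slope along a line.

## 1. The theorem

Fix pairwise non-collinear unit vectors $v_1,\dots,v_4\in\mathbb R^2$, and let $P:\mathbb R^4\to\mathbb R^2$ be the linear map $e_j\mapsto v_j$. A *tiling* is an edge-to-edge tiling of the plane by translates of the six rhombi spanned by the $v_j$. We identify it with its *lift* $S$, a union of unit squares of the lattice $\mathbb Z^4$ which $P$ maps bijectively onto $\mathbb R^2$. A square spanned by $e_j,e_k$ is a *$jk$-tile*.

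A tiling is *planar*, with *slope* $E$ and *thickness* at most $t$, if $S$ lies in a translate of $E+[0,t]^4$, where $E$ is a vector plane. A plane is *irrational* if it contains no nonzero integer vector. It is *non-degenerate* if its projection onto any two coordinates is injective, that is, if no Grassmann coordinate vanishes.

Let $\pi_i$ set the $i$-th coordinate to zero. The set $\pi_iS$ is the $i$-th *shadow*. A *subperiod of type $i$* is a nonzero integer vector $p$ with $\pi_iS+p=\pi_iS$. We allow multiples of prime periods, so a shadow "has only one period" when its periods are collinear. A *lift* of $p$ in a plane $E$ is a vector $q\in E$ with $\pi_iq=p$. Every subperiod of a planar tiling lifts in its slope $E$, because its multiples stay at bounded distance from $\pi_iE$.

A set $\mathcal P$ of subperiods *enforces planarity* if all tilings having these subperiods are planar, with uniformly bounded thickness. Call $\mathcal P$ *irrational* if some planar tiling with an irrational non-degenerate slope has these subperiods.

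**Theorem** (Bédaride–Fernique [1, Theorem 1]). *Let $\mathcal P$ be the set of subperiods of a tiling, and consider the following conditions.*

1. *$\mathcal P$ enforces planarity.*
2. *Three subperiods in $\mathcal P$, each in a shadow with only one period, lift to pairwise non-collinear vectors of an irrational non-degenerate plane.*
3. *At least three types occur in $\mathcal P$.*

*Condition 2 always implies condition 1. If $\mathcal P$ is irrational, the three conditions are equivalent, and they hold whenever only finitely many slopes have these subperiods.*

Condition 3 is a convenient addition to the original statement. In [1], "enforces irrational planarity" means that condition 1 holds and $\mathcal P$ is irrational. There, as here, irrationality of $\mathcal P$ is the setting of the theorem and not one of its conclusions. The appendix shows that it has to be read this way.

### Previous work

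Subperiods go back to Levitov's work on weak local rules [8]. Socolar [9] obtained weak local rules for $n$-fold tilings with $4\nmid n$. The only proof of the theorem that I know is the one in [1]. It extends the Ammann–Beenker case treated in [2], whose authors credit an unpublished preprint of Le. The sequel [3] quotes the theorem and proves a converse for local rules. The homological method of Kalugin and Katz [7] applies more widely, but gives logarithmic rather than bounded deviation from a plane.

The sufficiency proof in [1] has five stages:

- It finds a second plane $E'$ with the same subperiods, by algebraic conjugation or a measure argument.
- It proves $E\cap E'=0$ using Grassmann coordinates.
- It represents every lift as a uniformly Lipschitz graph over $E$ along $E'$.
- It derives an approximate Cauchy equation from three bounded-fluctuation estimates.
- It invokes the stability of that equation.

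The necessity proof uses $E'$ again and has two cases.

### What is new

The proof below uses none of these five stages. They are replaced by the transitivity of an order on three elements and a short lemma on subsets of $\mathbb Z^2$. Sufficiency (Proposition 3) needs only that three integer determinants are nonzero. Irrationality serves only to check this.

Necessity (Proposition 4) keeps the idea from [1] of bending the slope, but a single fold covers all cases. We also verify that the bent surface yields a tiling, a point left implicit in [1]. No result from the literature is assumed.

Ribbons and multigrids are due to de Bruijn [4]. Recording crossing orders is standard for pseudoline arrangements [6]. Playing transitivity against the invariance of pairwise comparisons is familiar from Arrow's theorem [10]. Lemma 2 is related to the fact that a group covered by two proper subsemigroups has a nontrivial left-orderable quotient [5].

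## 2. Preliminaries

**Lemma 1.** *Let $E$ be irrational and non-degenerate. Let $p\in\pi_iE$ and $p'\in\pi_jE$ be nonzero integer vectors, with $i\ne j$ and lifts $q,q'\in E$. Then:*

- *$q$ and $q'$ are not collinear;*
- *$e_i,p,e_j,p'$ are linearly independent;*
- *every integer vector of $\pi_iE$ is collinear with $p$.*

*Proof.* The projection $\rho=\pi_i\pi_j$ is injective on $E$. If $\rho p$ and $\rho p'$ were collinear, we would have $nq=n'q'$ for some nonzero integers $n,n'$. The left side has integer coordinates except possibly the $i$-th, and the right side except possibly the $j$-th. This would be a nonzero integer vector of $E$. So $\rho p$ and $\rho p'$ are independent, which gives the first two claims.

If $\pi_iE$ contained two independent integer vectors, some nonzero integer combination of them would have its $\rho$-image collinear with $\rho p'$. We have just excluded this. ∎

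**Lemma 2.** *Let $A,B$ be nonempty proper subsets of $\mathbb Z^2$ such that*
$$(A+B)\cap(A^c+B^c)=\emptyset .$$
*Then some line weakly separates $A$ from $A^c$, and some line weakly separates $B$ from $B^c$.*

*Proof.* The sets
$$M=\{g\in\mathbb Z^2: A+g\subset A\},\qquad M'=\{g\in\mathbb Z^2: B-g\subset B\}$$
are proper subsets of $\mathbb Z^2$. They contain $0$ and are closed under addition. They also cover $\mathbb Z^2$: if $g$ lay in neither, we could find $a\in A$ and $b\in B$ with
$$a+b=(a+g)+(b-g)\in A^c+B^c.$$

The set $M'$ is not a group. Otherwise, fixing $h\notin M'$, every $g\in M'$ would be a sum $(g-h)+h$ of two elements outside $M'$, and we would get $M=\mathbb Z^2$.

So choose $g\in M'$ with $-g\notin M'$. If $-g$ were in the convex cone generated by $M'$, clearing denominators would give $-ng\in M'$ for some integer $n\ge1$. Then $-g=-ng+(n-1)g\in M'$, which is false. This cone is therefore not all of $\mathbb R^2$, so it lies in a half-plane $\{\ell\le0\}$, where $\ell$ is a nonzero linear form.

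For $a\in A$ and $a'\in A^c$ we have $a'-a\notin M$. Hence $a'-a\in M'$ and $\ell(a')\le\ell(a)$. The claim for $B$ follows by symmetry. ∎

**Ribbons.** Put $\mathbb H=\mathbb Z+\frac12$. For $a\in\mathbb H$, let $R_j(a)=\{y\in S:y_j=a\}$. When nonempty, this set is called a *$j$-ribbon*. We recall its basic property.

> **(R)** A $j$-ribbon is a single bi-infinite polygonal line. It can be oriented so that each coordinate $y_k$, $k\neq j$, weakly increases along it if $\det(v_j,v_k)>0$, and weakly decreases otherwise.

Indeed, $R_j(a)$ consists of midlines of tiles with an edge $e_j$, and these join into bi-infinite chains. Orient each chain so that $\det(v_j,Py)$ increases. Its step through a $jk$-tile is then $\operatorname{sign}\det(v_j,v_k)\,e_k$. In particular, the projection of each chain meets every line parallel to $v_j$. Along such a line, chosen to avoid vertices, $y_j$ increases strictly in tiles with an edge $e_j$ and is constant in the others. So $y_j$ takes the value $a$ at most once on this line, and there is only one chain.

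## 3. Three subperiods enforce planarity

**Proposition 3.** *For $i=1,2,3$, let $p_i\in\pi_i\mathbb Z^4$, and suppose that*
$$e_i,\ p_i,\ e_j,\ p_j\quad\text{are linearly independent whenever } i\ne j. \tag{$*$}$$
*Then the tilings having each $p_i$ as a subperiod of type $i$ are planar, with uniformly bounded thickness.*

*Proof.* Let $S$ be such a tiling, and put $L_i=\mathbb Ze_i+\mathbb Zp_i$. Reversing some axes together with the corresponding $v_j$, we may assume that $y_1,y_2,y_3$ weakly increase along $4$-ribbons. Throughout the proof, $\{i,j,k\}=\{1,2,3\}$.

**Step 1: the crossing order.** The projection of $S$ onto the coordinates $(k,4)$ is invariant under the projections of $p_i$ and $p_j$. These are independent by $(*)$, so the projection of $S$ is invariant under $m\mathbb Z^2$ for some $m\geq1$. As $S$ is connected, every $R_4(d)$ is nonempty. As $R_4(d)$ is connected, $y_k$ takes every real value on it. Thus $R_4(d)$ meets each $R_k(a)$. By (R) it does so exactly once, at the centre of a $k4$-tile.

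For $x\in\mathbb H^4$, say that $j\prec k$ *at* $x$ if $R_4(x_4)$ meets $R_j(x_j)$ before it meets $R_k(x_k)$. This is a total order on $\{1,2,3\}$. By monotonicity,
$$j\prec k\text{ at }x\iff \text{some } y\in S \text{ has } y_4=x_4,\quad y_j\ge x_j,\quad y_k\le x_k. \tag{1}$$
The right side involves only $\pi_iS$ and $\pi_ix$. Hence *the order of $j$ and $k$ is unchanged when $x$ is translated by $L_i$.*

**Step 2: transitivity.** Since $L_1\oplus L_2$ has finite index in $\mathbb Z^4$, we can choose independent vectors $a_1-b_1$ and $a_2-b_2$ in $L_3$, with $a_1,a_2\in L_1$ and $b_1,b_2\in L_2$. The vectors $a_1,a_2$ are independent because $L_3\cap L_2=0$. The vectors $b_1,b_2$ are independent because $L_3\cap L_1=0$. So, with $o=(\frac12,\frac12,\frac12,\frac12)$, the map
$$X(u,w)=o+u_1a_1+u_2a_2+w_1b_1+w_2b_2$$
is an affine bijection $\mathbb R^2\times\mathbb R^2\to\mathbb R^4$. Fix an integer $N\geq 1$ with $o+N\mathbb Z^4\subset X(\mathbb Z^2\times\mathbb Z^2)$. Neither $X$ nor $N$ depends on $S$.

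By Step 1, at the point $X(u,w)$ with $u,w\in\mathbb Z^2$:

- the order of $1$ and $3$ depends only on $u$;
- the order of $3$ and $2$ depends only on $w$;
- the order of $1$ and $2$ depends only on $u+w$.

Let $A=\{u:1\prec3\}$ and $B=\{w:3\prec2\}$. Transitivity gives $1\prec2$ when $u+w\in A+B$, and $2\prec1$ when $u+w\in A^c+B^c$. Therefore
$$(A+B)\cap(A^c+B^c)=\emptyset. \tag{2}$$

**Step 3: both orders occur near every point of $S$.** We claim that for every $y\in S$ and every ordered pair $(j,k)$, there is $x\in o+N\mathbb Z^4$ with $\|x-y\|_\infty\le N+1$ at which $j\prec k$. We may ignore the coordinate $i$, since $x_i$ does not affect this order.

We can first move $y$ onto a $j$-ribbon or a $k$-ribbon, changing each of $y_j,y_k,y_4$ by at most $\frac12$. This can be done inside the tile of $y$, unless that is an $i4$-tile. In that case, follow its $4$-ribbon to the first tile of another kind, which exists by Step 1.

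Now choose $d\in\frac12+N\mathbb Z$ with $d\le y_4\le d+N$. On its ribbon, $y$ lies between the crossings with $R_4(d)$ and $R_4(d+N)$. Along this ribbon, one of the coordinates $j,k$ is constant and the other is monotone. So one of the two crossings, call it $z$, satisfies $z_j\ge y_j$ and $z_k\le y_k$. Set $x_4=z_4$. Obtain $x_j$ by rounding $y_j$ down, and $x_k$ by rounding $y_k$ up, to $\frac12+N\mathbb Z$. Then $z$ is a witness in (1), which proves the claim.

**Step 4: conclusion.** Let $X(u,w)\in S$, where now $u,w\in\mathbb R^2$. By Step 3, $u$ is within distance $K$ of a point of $A$ and of a point of $A^c$, where $K$ depends only on $X$ and $N$. The same holds for $w$, $B$ and $B^c$.

In particular, these four sets are nonempty. By (2) and Lemma 2, a line $\Delta$ separates $A$ from $A^c$, and a line $\Delta'$ separates $B$ from $B^c$. Any segment from $A$ to $A^c$ meets $\Delta$, so $u$ is within $K$ of $\Delta$. Likewise $w$ is within $K$ of $\Delta'$. Thus $S$ lies at bounded distance from the affine plane $X(\Delta\times\Delta')$, and the bound does not depend on $S$. ∎

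## 4. Two types do not suffice

**Proposition 4.** *Let $E$ be a non-degenerate slope of a planar tiling, and let $D\subset E$ be a line through $0$. Consider the tilings having all nonzero integer vectors of $\pi_1E$ as subperiods of type $1$, and all those of $\pi_2D$ as subperiods of type $2$. They include a non-planar tiling, and planar tilings with infinitely many slopes.*

*Proof.* **Folding.** The given planar tiling has a $j$-ribbon for each $j$. Otherwise $y_j$ would be constant on it, and the whole lift would stay at bounded distance from the line $E\cap\{x_j=0\}$, which is impossible. A $j$-ribbon runs to infinity at bounded distance from this line. By (R) and non-degeneracy, the line therefore has a direction vector $d^j$ whose $k$-th coordinate has the sign of $\det(v_j,v_k)$ for every $k\neq j$.

Let $\lambda$ be a linear form on $E$ with kernel $D$, and let $\varphi$ be either $\lambda$ or $|\lambda|$. Define
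$$\Phi:E\to\mathbb R^4,\qquad \Phi(z)=c+z+\varepsilon\varphi(z)e_1 .$$
Here $\varepsilon>0$ is so small that $\varepsilon|\lambda(d^j)|<|d^j_1|$ for $j=2,3,4$. For these $j$ and all $k\neq j$,
$$\Phi_k\text{ is strictly monotone in the direction }d^j,\text{ with the sign of }\det(v_j,v_k). \tag{3}$$
Choose $c\in\mathbb R^4$ so that no $\Phi(z)$ has three coordinates in $\mathbb H$. Given $c_3$ and $c_4$, this excludes countably many values of $c_2$, and then countably many values of $c_1$.

**Rounding.** For $s\notin\mathbb H$, let $[s]$ consist of the nearest integer. For $s\in\mathbb H$, let $[s]$ be the closed unit interval centred at $s$. Put
$$S=\bigcup_{z\in E}\,[\Phi_1(z)]\times\dots\times[\Phi_4(z)].$$
The set $\pi_1\Phi(E)$ is invariant under $\pi_1E$, and $\Phi(E)$ is invariant under $D$. Rounding commutes with coordinate projections and with integer translations, so $S$ has the required subperiods.

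The sets $S$ and $\Phi(E)$ are at bounded distance from each other. For $\varphi=|\lambda|$, the set $\Phi(E)$ consists of two non-coplanar half-planes, so $S$ is not planar. For $\varphi=\lambda$, it is a plane, and different values of $\varepsilon$ give different slopes. Both facts hold because $e_1\notin E$.

**$S$ is a tiling.** Let $S_J$ be the projection of $S$ onto the coordinates in $J$. The set $S_{\{3,4\}}$ is the square grid, which is a tiling. We add the index $i=2$, and then $i=1$, by the following argument.

Suppose that $S_J$ is a tiling. Its tiles $\tau$ correspond to the crossing points $z_\tau$ of the straight lines $\{\Phi_j=a\}$, for $j\in J$ and $a\in\mathbb H$. Two tiles share an edge $e_j$ when their points are consecutive on a line of family $j$. Let $h(\tau)$ be the integer nearest to $\Phi_i(z_\tau)$. By (3), $S_{J\cup\{i\}}$ consists of the squares $\tau+h(\tau)e_i$, together with the walls parallel to $e_i$ that join them over common edges.

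Follow a line of family $j$ in the direction $d^j$. By (3), the corresponding rhombi follow one another in the direction of increasing $\det(v_j,\cdot)$, and $h$ varies weakly with the sign of $\det(v_j,v_i)$. Hence $h$ never decreases when an edge is crossed in the direction $v_i$. The same holds at a vertex, by going round it on either side.

Over any line parallel to $v_i$, with arclength parameter $t$, the set $S_{J\cup\{i\}}$ is therefore the graph of a nondecreasing step function with its jumps filled in. On this staircase $P$ acts as $(t,h)\mapsto t+h$, which is a bijection onto the line. So $S_{J\cup\{i\}}$ is a tiling. ∎

## 5. Proof of the theorem

Assume condition 2. Two subperiods in a shadow with only one period have collinear lifts in a non-degenerate plane. So the three given subperiods have different types, say $1,2,3$, and condition 3 holds. Lemma 1 gives $(*)$, and Proposition 3 gives condition 1.

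Now let $\mathcal P$ be irrational, and let $E$ be the irrational non-degenerate slope of a planar tiling with these subperiods. All of $\mathcal P$ lifts in $E$, so condition 3 implies condition 2 by Lemma 1.

Finally, suppose that condition 3 fails. If at most one type occurs, call it $1$ and let $D\subset E$ be any line through $0$. If two types occur, call them $1$ and $2$. By Lemma 1, the lifts of the subperiods of type $2$ then span a line $D\subset E$. Proposition 4 shows that $\mathcal P$ does not enforce planarity, and that infinitely many slopes have these subperiods. So condition 1 implies condition 3, and so does finiteness of the set of slopes. ∎

## Appendix: the word "irrational"

This appendix is not used in the proof. It shows that irrationality of $\mathcal P$ follows neither from finiteness of the set of slopes nor from condition 2.

For the first point, the subperiods of a doubly periodic tiling determine a single slope, and that slope is rational.

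For the second, take the $v_j$ along $(1,0),(0,1),(1,1),(1,-1)$. Round, as in Section 4, the plane
$$o+\bigl(s,\ \ t,\ \ s+t+\tfrac12+\eta t,\ \ 2s-2t+\eta(s+\tfrac13)\bigr),\qquad s,t\in\mathbb R .$$
As $\eta\downarrow0$, the result stabilizes on bounded sets to a tiling $S$.

At $\eta=0$, the line families $1,2,3$ have no triple point, so the fourth shadow of $S$ is doubly periodic. The triples of families $234$, $134$ and $124$ each have a translated lattice of triple points. These are resolved according to the signs of $s-2t+\frac13$, $s+2t+\frac13$ and $s+\frac13$ respectively. Hence shadows $1,2,3$ have only one period each, namely
$$(0,1,3,2),\qquad(2,0,1,6),\qquad(0,1,0,-2).$$
For any irrational $\xi$, these lift to pairwise non-collinear vectors of the irrational non-degenerate plane spanned by $(\xi,1,3,2)$ and $\bigl(0,1,\frac{6-\xi}{3\xi-2},-2\bigr)$. So condition 2 holds. But the fourth shadow has two independent periods, so by Lemma 1 no irrational non-degenerate plane contains lifts of all the subperiods of $S$.
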